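\documentclass{article}
\usepackage{times,amsmath,amssymb,algorithm,algorithmic}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof. }}{\hfill\rule{2mm}{2mm}\par\medskip}
\newcommand{\tr}{{\tt tr}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}

\title{An Elementary Analysis of Stochastic Chebyshev Log-determinant Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The log-determinant of a large positive definite matrix can be estimated by applying Hutchinson's trace estimator to a Chebyshev interpolant of the logarithm. Han, Malioutov and Shin proved a multiplicative error bound for this method, relying on a theorem from complex approximation theory and a concentration theorem for quadratic forms. We give a short, self-contained proof of their bound. The interpolation error comes from Rolle's theorem applied to a first derivative. The sampling error comes from an induction on the dimension, based on the inequality $\cosh t\le e^{t^2/2}$. The proof covers the full range of parameters, and needs a third as many samples and no larger polynomial degree.
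\end{abstract}

\section{Introduction}

Fitting a Gaussian model requires the log-determinant of its covariance or precision matrix, and this matrix is often too large to factorize. Han, Malioutov and Shin \cite{HMS} proposed an estimator that needs only matrix-vector products: replace the logarithm by its Chebyshev interpolant, and estimate the trace of the resulting matrix polynomial with random sign vectors. Their main theorem concerns matrices with eigenvalues in $[\delta,1-\delta]$. It states that $54\varepsilon^{-2}\log(2/\zeta)$ vectors and an explicit degree of order $\delta^{-1/2}\log\frac1{\varepsilon\delta}$ give relative error at most $\varepsilon$ with probability at least $1-\zeta$.

Most of the work in their proof is done by two imported results. The first bounds the interpolation error of a function analytic in a Bernstein ellipse \cite{Tre}; to use it, one must choose an ellipse and bound the complex logarithm there. The second is the tail bound of \cite{RA} for semi-definite matrices, which in turn rests on the Gaussian moment comparison of \cite{Ach} and treats the two tails separately. A further lemma, on the sign of the interpolant, connects the two. The goal of this paper is to prove the theorem from first principles, with less work.

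\vspace{0.1in}
\noindent{\bf Contribution.} We replace each imported result by an argument of a few lines.
\begin{itemize}
\item If $h(t)$ is $\log t$ minus a polynomial, then $th'(t)$ is a polynomial with constant term $1$. For the usual auxiliary function of interpolation theory, Rolle's theorem locates all roots of this polynomial. Its leading coefficient then gives the interpolation error.
\item Averaging $\exp(\z^\top M\z)$ over one sign leaves at most an expression of the same kind, for a matrix with one row and column fewer. The loss in this step is paid for by a decrease in the Frobenius norm. Induction then bounds both tails, for any symmetric matrix.
\end{itemize}
The resulting proof involves no complex analysis, Chebyshev series, Gaussian variables, moment comparison or decoupling. Beyond calculus, basic linear algebra and Markov's inequality, it uses only the identities for Chebyshev polynomials recalled in Section \ref{sec:cheb}. It also lowers the constant $54$ to $18$.

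\vspace{0.1in}
\noindent{\bf Related work.} The journal version \cite{HMAS} of \cite{HMS} treats general spectral sums by the same scheme of proof. The sign lemma is already known to be avoidable. In work on the Lanczos method, \cite{UCS} applies the tail bound to the matrix logarithm itself, and \cite{CK} proves tail bounds for indefinite matrices.

Tail bounds for the estimator of \cite{Hut} have been derived from moment comparison \cite{AT,RA}, logarithmic Sobolev inequalities \cite{CK}, hypercontractivity \cite{Sko20}, and the Hanson--Wright inequality \cite{MMMW}. As in \cite{MMMW}, we measure the deviation by the Frobenius norm and then compare that norm with the trace. The inequality in our Lemma \ref{lem:mgf} is a known case of the Hanson--Wright inequality, whose standard proof uses decoupling and Gaussian comparison \cite{RV}. The closest argument to ours, and the simplest earlier one we know, is due to Ziemann \cite{Zie}; see also \cite{Sko26} for sharp constants. Our first step, averaging over one coordinate, is the same as his. He then rewrites the resulting square using a Gaussian variable, replaces every coordinate in this way, diagonalizes by rotational invariance, and estimates the $\chi^2$ moment generating function. We absorb the square into the matrix, and a one-line norm estimate takes the place of those steps.

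For the interpolation error, our auxiliary function comes from the textbook proof of Cauchy's remainder formula \cite{Dav}, and differentiating to remove a logarithm is a familiar device for counting zeros. Other ways to avoid the ellipse are to combine the explicit Chebyshev series of the logarithm with aliasing \cite{MH,Tre}, or to use an integral representation, as in the relative error bounds of \cite{BBL} for Markov functions. What we offer as new are the proofs of Lemmas \ref{lem:cheb} and \ref{lem:mgf}, which we have not seen elsewhere.

\vspace{0.1in}
\noindent{\bf Organization.} Section \ref{sec:back} defines the interpolant and the trace estimator. Section \ref{sec:main} states the algorithm and its guarantees, and Section \ref{sec:proof} contains the whole proof of the main theorem. The extension to non-singular matrices is proved in the appendix.

\section{Background}\label{sec:back}

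Throughout, $\delta\in(0,1/2)$, logarithms are natural, matrices are real, and positive definite matrices are symmetric. We write $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|$ for the Euclidean norm.

\subsection{Chebyshev Interpolation of the Logarithm}\label{sec:cheb}

The Chebyshev polynomials are given by $T_0(y)=1$, $T_1(y)=y$ and $T_{j+1}(y)=2yT_j(y)-T_{j-1}(y)$. The recursion implies
\begin{equation}\label{eq:T}
T_j(\cos\theta)=\cos j\theta,\qquad T_j\Big(\frac{r+r^{-1}}2\Big)=\frac{r^j+r^{-j}}2 .
\end{equation}
Thus $|T_{n+1}|\le1$ on $[-1,1]$, and the roots of $T_{n+1}$ are $y_k=\cos\frac{\pi(k+1/2)}{n+1}$ for $0\le k\le n$.

The affine map $g(x)=\frac{1-2x}{1-2\delta}$ takes $[\delta,1-\delta]$ onto $[-1,1]$. Let $p_n$ be the polynomial of degree at most $n$ that agrees with $\log$ at the nodes $x_k=g^{-1}(y_k)$. By the discrete orthogonality of cosines \cite{MH}, it is computed as
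\begin{equation}\label{eq:coef}
p_n(x)=\sum_{j=0}^n c_jT_j(g(x)),\qquad c_j=\frac{2-\mathbf 1_{j=0}}{n+1}\sum_{k=0}^n T_j(y_k)\log x_k .
\end{equation}
These are the coefficients used in \cite{HMS}. The rate of convergence will be
\begin{equation}\label{eq:rho}
\rho=\frac{\sqrt{1-\delta}+\sqrt\delta}{\sqrt{1-\delta}-\sqrt\delta}>1,
\qquad\text{which satisfies}\qquad
\frac{\rho+\rho^{-1}}2=\frac1{1-2\delta}=g(0).
\end{equation}

\subsection{Trace Estimation via Random Signs}

A Rademacher vector is a uniformly random element of $\{-1,+1\}^d$. For independent Rademacher vectors $\z_1,\dots,\z_m$, Hutchinson's estimator \cite{Hut} of the trace of $A\in\mathbb R^{d\times d}$ is
$$
\tr_m(A)=\frac1m\sum_{i=1}^m\z_i^\top A\z_i .
$$

\section{Log-determinant Approximation Guarantees}\label{sec:main}

\subsection{Guarantee for Positive Definite Matrices}

The estimator of \cite{HMS} is $\Gamma=\tr_m(p_n(B))$. {\bf Algorithm \ref{alg}} evaluates it with $mn$ matrix-vector products.\footnote{The pseudocode printed in \cite{HMS} runs the recursion on $I-B$ rather than on $g(B)$. This is a misprint: for $B=I/2$ its output would tend to $d\log\frac{1+2\delta}4$ as $n\to\infty$. The estimator stated here is the one analyzed in Section 4 of \cite{HMS}, and the pseudocode in \cite{HMAS} includes the rescaling.}

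\begin{algorithm}[tbh]
\caption{Stochastic Chebyshev estimator of \cite{HMS}}\label{alg}
\begin{algorithmic}
\STATE {\bfseries Input:} $B\in\mathbb R^{d\times d}$, $\delta\in(0,1/2)$, positive integers $m$ and $n$
\STATE {\bfseries Initialize:} $X\leftarrow(I-2B)/(1-2\delta)$, $\Gamma\leftarrow0$, and $c_0,\dots,c_n$ as in \eqref{eq:coef}
\FOR{$i=1$ {\bfseries to} $m$}
\STATE Sample a new Rademacher vector $\z$; set $\w_0\leftarrow\z$ and $\w_1\leftarrow X\z$
\STATE $\w_{j+1}\leftarrow2X\w_j-\w_{j-1}$ for $j=1,\dots,n-1$
\STATE $\Gamma\leftarrow\Gamma+\frac1m\sum_{j=0}^nc_j\,\z^\top\w_j$
\ENDFOR
\STATE {\bfseries Output:} $\Gamma$
\end{algorithmic}
\end{algorithm}

Our main result is the following. Its last assertion is Theorem 1 of \cite{HMS}.

\begin{theorem}\label{thm:main}
Let $\varepsilon,\zeta\in(0,1)$ and $\delta\in(0,1/2)$. Suppose that
\begin{itemize}
\item $B\in\mathbb R^{d\times d}$ is positive definite with eigenvalues in $[\delta,1-\delta]$,
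\item $m\ge18\,\varepsilon^{-2}\log(2/\zeta)$,
\item $n\ge\log\big(\frac5{\varepsilon\delta}\big)/\log\rho$.
\end{itemize}
Then the output $\Gamma$ of {\bf Algorithm \ref{alg}} satisfies
$$
\Pr\big[\,|\log\det B-\Gamma|\le\varepsilon\,|\log\det B|\,\big]\ge1-\zeta .
$$
In particular, this holds whenever $m\ge54\,\varepsilon^{-2}\log(2/\zeta)$ and
$$
n\ge n_0(\varepsilon,\delta):=
\frac{\log\Big(\frac{20}{\varepsilon}\Big(\sqrt{\frac2\delta-1}-1\Big)\frac{\log(2(1/\delta-1))}{\log(1/(1-\delta))}\Big)}{\log K},
\qquad K=\frac{\sqrt{2-\delta}+\sqrt\delta}{\sqrt{2-\delta}-\sqrt\delta}.
$$
\end{theorem}

Both thresholds for $n$ are $O\big(\delta^{-1/2}\log\frac1{\varepsilon\delta}\big)$, because $\log\frac{1+s}{1-s}\ge2s$ on $[0,1)$ gives $\log\rho\ge\log K\ge\sqrt{2\delta}$.

\subsection{Guarantee for General Non-Singular Matrices}

As in \cite{HMS}, a non-singular matrix $C$ is handled by normalizing $C^\top C$. This recovers Theorem 2 of that paper with its original constants.

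\begin{corollary}\label{cor:gen}
Let $\varepsilon,\zeta\in(0,1)$, and let $C\in\mathbb R^{d\times d}$ have singular values in $[\sigma_{\min},\sigma_{\max}]$, where $0<\sigma_{\min}<\sigma_{\max}$. Put $\tau=\sigma_{\min}^2+\sigma_{\max}^2$, $\delta=\sigma_{\min}^2/\tau$ and $L=\log(1/\delta)$. Run {\bf Algorithm \ref{alg}} with
\begin{itemize}
\item $B=C^\top C/\tau$,
\item $m\ge14\,\varepsilon^{-2}L^2\log(2/\zeta)$ and $n\ge n_0(\varepsilon/L,\delta)$.
\end{itemize}
Then
$$
\Pr\Big[\,\big|\log|\det C|-\tfrac12(\Gamma+d\log\tau)\big|\le\varepsilon d\,\Big]\ge1-\zeta .
$$
\end{corollary}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We bound the interpolation error and the sampling error in turn, and then add them.

\subsection{Relative Error of Chebyshev Interpolation}

\begin{lemma}\label{lem:cheb}
For $n\ge1$ and $x\in[\delta,1-\delta]$,
$$
|\log x-p_n(x)|\le\frac{|\log x|}{\delta\rho^{n}} .
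$$
\end{lemma}

\begin{proof}
We may assume that $x$ is not a node. Let $\omega(t)=\prod_{k=0}^n(t-x_k)$, and choose $\gamma$ so that
$$
h(t)=\log t-p_n(t)-\gamma\,\omega(t)
$$
vanishes at $x$. Then $h$ vanishes at the $n+2$ points $x,x_0,\dots,x_n$, which we sort as $s_0<\dots<s_{n+1}$. By Rolle's theorem, $h'$ has a zero $\xi_k\in(s_k,s_{k+1})$ for each $0\le k\le n$. Hence
$$
th'(t)=1-tp_n'(t)-\gamma\,t\omega'(t)=\prod_{k=0}^n\Big(1-\frac t{\xi_k}\Big),
$$
since the last two expressions are polynomials of degree at most $n+1$ that agree at $0,\xi_0,\dots,\xi_n$. Comparing the coefficients of $t^{n+1}$ gives
$$
(n+1)|\gamma|=\frac1{\xi_0\cdots\xi_n}\le\frac1{s_0\cdots s_n}=\frac{s_{n+1}}{x\,|\omega(0)|}\le\frac{1-\delta}{x\,|\omega(0)|}.
$$
As $\omega$ is a constant multiple of $T_{n+1}\circ g$, \eqref{eq:T} and \eqref{eq:rho} give $|\omega(x)/\omega(0)|\le2\rho^{-(n+1)}$. Therefore
$$
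|\log x-p_n(x)|=|\gamma\,\omega(x)|\le\frac{1-\delta}x\cdot\frac2{(n+1)\rho^{n+1}}\le\frac{1-\delta}{x\rho^n}.
$$
The lemma follows from $\delta(1-\delta)\le x(1-x)\le x|\log x|$.
\end{proof}

\subsection{Sampling Error of the Hutchinson Estimator}

\begin{lemma}\label{lem:mgf}
If $M\in\mathbb R^{d\times d}$ is symmetric with $\|M\|_F\le1/5$ and $\z$ is a Rademacher vector, then
$$
\mathbf E\exp\big(\z^\top M\z-\tr(M)\big)\le\exp\big(2\|M\|_F^2\big).
$$
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=1$ the left side equals $1$. For $d>1$, write
$$
M=\begin{pmatrix}a&\bb^\top\\ \bb&N\end{pmatrix},\qquad
\z=\begin{pmatrix}s\\ \w\end{pmatrix},\qquad
M'=N+2\bb\bb^\top .
$$
Since $\|N\|_F\le1/5$, $\|\bb\|\le1/5$ and $\|M\|_F^2\ge\|N\|_F^2+2\|\bb\|^2$,
\begin{equation}\label{eq:drop}
\|M'\|_F^2=\|N\|_F^2+4\,\bb^\top N\bb+4\|\bb\|^4
\le\|N\|_F^2+\big(\tfrac45+\tfrac4{25}\big)\|\bb\|^2
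\le\|M\|_F^2-\|\bb\|^2 .
\end{equation}
In particular, the induction hypothesis applies to $M'$. Averaging over the sign $s$ and using $\cosh t\le e^{t^2/2}$, we get
\begin{align*}
\mathbf E\exp\big(\z^\top M\z-\tr(M)\big)
&=\mathbf E\Big[\cosh(2\bb^\top\w)\exp\big(\w^\top N\w-\tr(N)\big)\Big]\\
&\le\mathbf E\exp\big(\w^\top M'\w-\tr(M')+2\|\bb\|^2\big)\\
&\le\exp\big(2\|M'\|_F^2+2\|\bb\|^2\big).
\end{align*}
By \eqref{eq:drop}, this is at most $\exp(2\|M\|_F^2)$.
\end{proof}

Now let $A$ be symmetric with $\|A\|_F\le R$, where $R>0$, and let $0<u\le4/5$. Both matrices $M=\pm\frac u{4R}A$ satisfy $\|M\|_F\le u/4\le1/5$. For each of them, Markov's inequality, independence and Lemma \ref{lem:mgf} give
$$
\Pr\Big[\sum_{i=1}^m\big(\z_i^\top M\z_i-\tr(M)\big)>\frac{mu^2}4\Big]\le e^{-mu^2/4}\,e^{mu^2/8}.
$$
Adding the two bounds yields
\begin{equation}\label{eq:tail}
\Pr\big[\,|\tr_m(A)-\tr(A)|>uR\,\big]\le2e^{-mu^2/8}.
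\end{equation}

\subsection{Completing the Proof of Theorem \ref{thm:main}}

Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $B$, and put $A=p_n(B)$. All $\log\lambda_i$ are negative, so
$$
S:=|\log\det B|=\sum_{i=1}^d|\log\lambda_i|>0 .
$$
Since $\rho^n\ge5/(\varepsilon\delta)$, Lemma \ref{lem:cheb} gives $|p_n(\lambda_i)-\log\lambda_i|\le\frac\varepsilon5|\log\lambda_i|$. Summing over $i$,
$$
|\tr(A)-\log\det B|\le\frac\varepsilon5S,\qquad
\|A\|_F\le\sum_{i=1}^d|p_n(\lambda_i)|\le\frac65S .
$$
Apply \eqref{eq:tail} with $R=\frac65S$ and $u=\frac23\varepsilon$. Except with probability $2e^{-m\varepsilon^2/18}\le\zeta$, we have $|\Gamma-\tr(A)|\le\frac45\varepsilon S$, and so $|\Gamma-\log\det B|\le\varepsilon S$. This proves the first assertion.

For the last assertion, note that $\rho\ge K>1$, $\log\frac1{1-\delta}\le2\delta$ and $(\sqrt3-1)\log2>\frac12$. As $\delta<1/2$, for any $\varepsilon>0$ and any positive integer $n\ge n_0(\varepsilon,\delta)$ we obtain
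\begin{equation}\label{eq:n0}
\rho^n\ge K^n\ge\frac{20}\varepsilon\cdot\frac{(\sqrt3-1)\log2}{2\delta}\ge\frac5{\varepsilon\delta}.
\end{equation}
Since also $54\ge18$, the first assertion applies.\hfill\rule{2mm}{2mm}

\section{Conclusion}

The guarantee of Han, Malioutov and Shin follows from two elementary facts: $t$ times the derivative of the interpolation error is a polynomial, and averaging out one random sign lowers the Frobenius norm by enough to pay for the step. The first fact depends on the logarithm, so our argument does not replace the analysis of general analytic functions in \cite{HMAS}. The second gives the tail bound \eqref{eq:tail} for every symmetric matrix, and can be used in other applications of Hutchinson's estimator.

\appendix
\section{Proof of Corollary \ref{cor:gen}}

The eigenvalues of $B$ lie in $[\delta,1-\delta]$, so $\frac1d\log\det B\in[-L,0]$. Since $2\log|\det C|=\log\det B+d\log\tau$, it suffices to show that $|\Gamma-\log\det B|\le2\varepsilon d$ with probability at least $1-\zeta$. By \eqref{eq:n0} with $\varepsilon/L$ in place of $\varepsilon$, we have $\rho^n\ge5L/(\varepsilon\delta)$.

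Suppose first that $L>\frac32\varepsilon$, and put $\varepsilon'=\frac{3\varepsilon}{2L}<1$. Then $18/\varepsilon'^2=8L^2/\varepsilon^2$ and $\rho^n\ge5/(\varepsilon'\delta)$, so Theorem \ref{thm:main} applies with $\varepsilon'$. With probability at least $1-\zeta$, the error is at most $\varepsilon'dL=\frac32\varepsilon d$.

Suppose now that $L\le\frac32\varepsilon$. By Lemma \ref{lem:cheb}, the eigenvalues of $p_n(B)$ lie in $[-L-\frac\varepsilon5,\frac\varepsilon5]$. So does $\Gamma/d$, because $\|\z_i\|^2=d$ for every $i$. Hence the error is always at most $(L+\frac\varepsilon5)d\le2\varepsilon d$.\hfill\rule{2mm}{2mm}

\end{document}
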